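\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\lst}{\leq_{\mathrm{st}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[Convergence Rates for the M/G/$c$ Queue]{Convergence Rates for the M/G/$c$ Queue, Uniformly in the Number of Servers and the Load}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to constants, how long the number of jobs in an M/G/$c$ queue takes to approach its stationary law in total variation. The service times need only have a finite variance, so convergence may be subgeometric. The constants depend neither on the number of servers nor on the load $\rho\in[1/2,1)$. Three time scales appear: a draining time, a diffusive time, and a quantile of the residual service time. We also give an explicit bound in Kolmogorov distance, and the optimal polynomial rate with a constant that is polynomial in $c$. As applications, we find the mixing exponents for power-law service times and prove a cutoff for lighter tails under square-root staffing.
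\end{abstract}

\maketitle

\section{Introduction}

Consider $c$ identical servers that treat, in order of arrival, a Poisson stream of jobs of rate $\lambda$. The service times are independent copies of a variable $S$ with distribution function $F$ and mean one, and the load $\rho=\lambda/c$ is less than one. Let $N^x(t)$ be the number of jobs present at time $t$ when the initial state is $x$, and let $\pi$ be the stationary law of this number. We ask for which $t$
\begin{equation}\label{eq:goal}
\|\PP(N^x(t)\in\cdot)-\pi\|_{\TV}\leq\epsilon\;,
\end{equation}
where $\|\nu-\pi\|_{\TV}=\sup_A|\nu(A)-\pi(A)|$. The answer tells when a steady-state formula may be trusted and how long a simulation must be warmed up. Large service systems run close to saturation, so the answer should remain correct when $c\to\infty$ and $\rho\to1$ in any manner.

When $S$ has a heavy tail, convergence is subgeometric. For a fixed queue, rates follow from regeneration \citep{thorisson:1985,tuominen:tweedie:1994}. Computable subgeometric bounds were obtained by \citet{dms:2007} from drift and minorisation conditions. They sharpened these bounds for monotone chains on a totally ordered space, in the line of \citet{lmt:1996}, and applied them to the M/G/1 queue with a power-law tail. With $c$ servers, the workload is a $c$-dimensional vector and the order is only partial. The empty state has stationary mass at most $e^{-\lambda}$, so a coupling that waits for it is exponentially slow. The limitations of one-step drift and minorisation in high dimension are analysed by \citet{qin:hobert:2021}.

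Bounds that scale correctly with $c$ are known for exponential service times, where $N^x$ is a birth and death process. In the regime $1-\rho\asymp c^{-1/2}$ of \citet{halfin:whitt:1981}, the limiting spectral gap was found by \citet{gg:2013a}; see also \citet{vlk:2011}. Finite-time bounds in the other many-server regimes are due to \citet{nvm:2025}.

For general service times, \citet{reed:2009} identified the Halfin--Whitt limit on bounded time intervals. \citet{gg:2013b} proved tightness of the scaled stationary laws, and \citet{ar:2020} proved their convergence under smoothness and moment conditions. Stationary bounds of order $1/(1-\rho)$, uniform in $c$, were given by \citet{li:goldberg:2025} and \citet{hong:2025}. These works do not estimate the time in \eqref{eq:goal}. We know of no earlier bound on this time that has the right order in $c$ and $\rho$ for a general service law.

This paper provides such a bound, together with a matching lower bound. Put $G(t)=\E(S-t)^+$, and consider the initial states whose jobs have all left by time $h$. If $S$ has a finite variance and $G$ satisfies a mild regularity condition, the time needed for \eqref{eq:goal} is of exact order
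\begin{equation}\label{eq:answer}
\frac{h}{1-\rho}+\frac1{c(1-\rho)^2}+G^{-1}\Big(\min\Big\{1-\rho,\frac1{\sqrt c}\Big\}\Big)\;,
\end{equation}
both for $h=0$ and for all $h$ above a fixed level. The first term is the time needed to drain the initial work. The second is the time scale of the fluctuations of the queue. The third is the time needed for the long jobs to occupy their share of the servers. It is negligible for a single server in heavy traffic, but it dominates the second term in the Halfin--Whitt regime when $S$ is unbounded.

No small set is used. We compare a congested system with an initially empty one whose servers are slightly slowed down. The slowdown is equivalent to a small change of the arrival rate, and so costs little in total variation. On the other hand, it erases at a definite rate the delay of the first system relative to the second. Counting discrepancies in this way is inspired by the coupling of attractive particle systems \citep{liggett:1976}. A smoothing lemma then converts the resulting Kolmogorov bound into a total variation bound, and also supplies the main lower bound.

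Section~\ref{sec:results} contains the assumptions and the results, and Section~\ref{sec:applications} treats two families of service laws. The proofs are in Sections~\ref{sec:explicit} and~\ref{sec:main} and in the appendix.

\section{Statements of the results}\label{sec:results}

Later arrivals do not affect the jobs already present. An \emph{initial state} $x$ can therefore be described by a finite family of positive numbers, the exit times of the jobs present at time $0$. We denote the largest of them by $h(x)$. The empty state is denoted by $0$, and $h(0)=0$. Jobs are ranked in order of arrival, the initial ones first. A job $i$ with arrival time $a_i>0$ and size $S_i$ begins service and exits at the times
\begin{equation}\label{eq:rule}
b_i=\min\big\{u\geq a_i:\ \#\{j<i: e_j>u\}<c\big\}\;,\qquad e_i=b_i+S_i\;.
\end{equation}
We make two assumptions.
\begin{enumerate}
\item[(A1)] $S>0$ almost surely, $\E S=1$ and $\kappa=\E S^2<\infty$.
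\item[(A2)] $1/2\leq\rho<1$.
\end{enumerate}
No density is required, and $F$ may be lattice. Define
\[
\delta=c-\lambda\;,\qquad T_*=1+\frac{c}{\delta^2}=1+\frac1{c(1-\rho)^2}\;,\qquad \gamma=\min\{1-\rho,c^{-1/2}\}\;,
\]
and $G^{-1}(y)=\inf\{t\geq0:G(t)\leq y\}$. The total variation and Kolmogorov distances to equilibrium are
\begin{align*}
d_h(t)&=\sup_{h(x)\leq h}\ \sup_{u\geq t}\ \|\PP(N^x(u)\in\cdot)-\pi\|_{\TV}\;,\\
\Delta_h(t)&=\sup_{h(x)\leq h}\ \sup_{u\geq t}\ \sup_k\ \big|\PP(N^x(u)\geq k)-\pi([k,\infty))\big|\;.
\end{align*}
Thus $\Delta_0\leq\Delta_h\leq d_h$. The mixing time is $\tmix(\epsilon,h)=\inf\{t\geq0:d_h(t)\leq\epsilon\}$.

\begin{theo}\label{theo:main}
Assume {\rm(A1)} and {\rm(A2)}. For each $\epsilon\in(0,1)$ there is a constant $C\geq1$, depending only on $F$ and $\epsilon$, such that for all $h\geq0$,
\begin{equation}\label{eq:upper}
\tmix(\epsilon,h)\leq\frac{2h}{1-\rho}+C\,T_*+G^{-1}(\gamma/C)\;.
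\end{equation}
There is a constant $K\geq1$, depending only on $\kappa$, such that if $\epsilon\leq1/4$ and either $h=0$ or $h\geq4\kappa$, then
\begin{equation}\label{eq:lower}
\tmix(\epsilon,h)\geq\max\Big\{\frac{h}{K(1-\rho)}\,,\ \frac{T_*}{K}\,,\ G^{-1}(K\gamma)\Big\}\;.
\end{equation}
\end{theo}

The proof is given in Section~\ref{sec:main}. The following condition makes the two quantiles comparable. It holds for bounded, phase-type, Weibull and lognormal laws, and for tails that vary regularly with index $-\alpha<-2$.
\begin{enumerate}
\item[(A3)] There is $a>1$ such that $G(at)\leq G(t)/2$ for all $t\geq1$.
\end{enumerate}

\begin{coro}\label{coro:order}
Assume {\rm(A1)--(A3)}. Let $\epsilon\leq1/4$, and let $h=0$ or $h\geq4\kappa$. Then the ratio of $\tmix(\epsilon,h)$ to \eqref{eq:answer} lies between two positive constants that depend only on $F$ and $\epsilon$.
\end{coro}

\begin{proof}
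If $2^n\geq KC$, then $G^{-1}(\gamma/C)\leq a^n\max\{1,G^{-1}(K\gamma)\}$. Moreover $G(t)\geq1-t$ and $\gamma\leq1/2$, so $G^{-1}(\gamma)\geq1/2$. This absorbs the term $1$ in $T_*$.
\end{proof}

The main step towards \eqref{eq:upper} is an inequality with no unspecified constant.

\begin{theo}\label{theo:explicit}
Assume {\rm(A1)} and {\rm(A2)}. For all $h,t\geq0$ and $T>0$,
\begin{equation}\label{eq:explicit}
\Delta_h\Big(\frac{2h}{1-\rho}+t+T\Big)\leq
2\Big\{\sqrt c\,(\sqrt T+\kappa)\Big(G(t)+\frac{3\kappa}{\delta T}\Big)\Big\}^{1/2}+\frac{6\kappa}{\delta T}\;.
\end{equation}
In particular, for every $C\geq1$,
\begin{equation}\label{eq:explicit2}
\Delta_h\Big(\frac{2h}{1-\rho}+C\,T_*+G^{-1}(\gamma/C)\Big)\leq9\kappa\,C^{-1/4}\;.
\end{equation}
\end{theo}

The proof is given in Section~\ref{sec:explicit}. This bound finds the right time scale, but for a fixed queue its decay as time grows is not optimal. The next result gives the optimal decay, at a polynomial price in $c$.

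\begin{theo}\label{theo:tail}
Assume {\rm(A1)}, {\rm(A2)} and $\E S^p<\infty$ for some $p\geq2$. There is a constant $C$, depending only on $p$ and $\E S^p$, such that for all $h\geq0$ and $t>0$,
\[
\Delta_h\Big(\frac{2h}{1-\rho}+t\Big)\leq\frac{C\,c^{p+1}}{\{(1-\rho)^2\,t\}^{p-1}}\;.
\]
Moreover $\Delta_0(t)\geq\rho\,G(t)$, so the exponent $p-1$ cannot be improved under this moment condition.
\end{theo}

The proof is in the appendix.

\begin{rem}
The results concern the number of jobs. This number determines the queue length, the number of busy servers, and whether an arriving job has to wait. We make no claim about the total variation distance for the whole vector of residual times. The numerical constants have not been optimised and are large.
\end{rem}

\section{Applications}\label{sec:applications}

In this section $F$ is fixed, (A1) and (A2) hold, and the queue starts empty.

\subsection{Power-law service times}
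Suppose that $\PP(S>t)\asymp t^{-\alpha}$ as $t\to\infty$, with $\alpha>2$. Then $G^{-1}(\gamma)\asymp\gamma^{-1/(\alpha-1)}$. If $1-\rho\asymp c^{-\theta}$ with $\theta\geq0$, Corollary~\ref{coro:order} gives
\[
\tmix(1/4,0)\asymp
\begin{cases}
c^{1/(2\alpha-2)}\;, & \theta\leq1/2\;,\\[2pt]
c^{\theta/(\alpha-1)}\;, & 1/2\leq\theta\leq(\alpha-1)/(2\alpha-3)\;,\\[2pt]
c^{2\theta-1}\;, & \theta\geq(\alpha-1)/(2\alpha-3)\;.
\end{cases}
\]
There are two transitions. The first is at the Halfin--Whitt regime, and the position of the second depends on the tail index. Take $\alpha=5/2$, the value used in the numerical study of \citet{dms:2007}. A single server needs a time of order $(1-\rho)^{-2}$, as it would with exponential service times. In the Halfin--Whitt regime, $c$ servers need a time of order $c^{1/3}$, against $\log c$ with exponential service times.

\subsection{Cutoff under square-root staffing}
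For lighter tails the distance falls abruptly from one to zero.

\begin{prop}\label{prop:cutoff}
Suppose that $G>0$ everywhere and that $G(at)/G(t)\to0$ as $t\to\infty$ for every $a>1$. Let $c\to\infty$ with $\liminf\sqrt c\,(1-\rho)>0$. Then, for every $\epsilon\in(0,1)$,
\[
\tmix(\epsilon,0)\sim t_c:=G^{-1}(c^{-1/2})\;.
\]
\end{prop}

\begin{proof}
Here $T_*$ is bounded, $\gamma\asymp c^{-1/2}$ and $t_c\to\infty$. Fix $a>1$. Since $G(at_c)=o(\gamma)$, \eqref{eq:upper} gives $\tmix(\epsilon,0)\leq at_c+O(1)$. Since $\sqrt c\,G(t_c/a)\to\infty$, inequality \eqref{eq:deficit} below gives $d_0(t_c/a)\to1$.
\end{proof}

This covers lognormal service times. For the Weibull tail $\exp\{-(t/t_0)^\beta\}$, the cutoff occurs at $t_0(\frac12\log c)^{1/\beta}$. If $G(t)\asymp e^{-\beta t}$, the same two inequalities give $\tmix(\epsilon,0)=(2\beta)^{-1}\log c+O(1)$.

\section{Proof of Theorem \ref{theo:explicit}}\label{sec:explicit}

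\subsection{Preliminaries}
Let $O(t)$ be the number of initial jobs present at time $t$, let $Q(t)$ be the number of other jobs that are waiting, and let $I(t)=(c-N(t))^+$. By \eqref{eq:rule}, the $b_i$ are nondecreasing in $i$, and a job waits exactly when $c$ earlier jobs are present. Hence the waiting jobs are the last $Q(t)$ arrivals, and
\begin{equation}\label{eq:Q}
Q(t)=\big(N(t)-\max\{c,O(t)\}\big)^+\;.
\end{equation}
Induction in \eqref{eq:rule} gives the classical \emph{monotonicity} property \citep{kw:1955}: inserting jobs, or postponing arrivals without changing their order, can only increase the times $b_i$ and $e_i$. In particular, $N^0(t)$ is stochastically nondecreasing in $t$.

For an input on the whole line, we start empty at time $-\tau$ and take the increasing limit as $\tau\to\infty$. The properties above persist, with $O=0$. For the constant rate $\lambda$ this is the stationary queue of \citet{loynes:1962}, which we denote by $N^*,Q^*,I^*$. The law of $N^*(t)$ is $\pi$.

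Write $F*f(t)=\E f(t-S)$, where functions on $[0,\infty)$ are extended by zero. Let $M(t)=\#\{i:a_i\leq t<a_i+S_i\}$, counting only the jobs that are not initial. This is a Poisson variable. Its mean is $\lambda(1-G(t))$ for the input on $(0,\infty)$, and $\lambda$ for the stationary input. Splitting $[a_i,e_i)$ at $a_i+S_i$ gives
\begin{equation}\label{eq:reed}
N(t)=O(t)+M(t)+\#\{i:a_i\leq t-S_i<b_i\}\;,\qquad \E N=\E O+\E M+F*\E Q\;.
\end{equation}
This decomposition is the basis of \citet{reed:2009}. The second identity holds because $b_i$ is a function of $a_i$ and of the earlier jobs. Given these, $S_i$ and the later jobs keep their original laws. We use this fact repeatedly when taking expectations of sums over jobs.

Let $\Sigma_n$ be a sum of $n$ independent copies of $S$, and let $U(t)=\sum_{n\geq0}\PP(\Sigma_n\leq t)$. The renewal measure of an interval of length $s$ is at most $U(s)$. For $t\geq0$,
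\begin{equation}\label{eq:renewal}
U(t)\leq t+\kappa\;,\qquad \int_{[0,t]}\{1-G(t-v)\}\,dU(v)=t\;.
\end{equation}
The first relation is the inequality of \citet{lorden:1970}. The second gives the mean count of the stationary renewal process. For the Poisson law $\mathsf p_m$ with mean $m$,
\begin{equation}\label{eq:poisson}
\max_j\mathsf p_m(j)\leq\frac1{2\sqrt m}\;,\qquad \|\mathsf p_m-\mathsf p_{m'}\|_{\TV}\leq|\sqrt m-\sqrt{m'}|\;.
\end{equation}
For the first bound, see \citet[Appendix A.2]{bhj:1992}. The second follows from the Hellinger affinity $\exp\{-(\sqrt m-\sqrt{m'})^2/2\}$. It also bounds the distance between two homogeneous inputs on the same interval with mean counts $m$ and $m'$.

Finally, let $\mcf_a$ be generated by the jobs arriving before $a$, and let $D_{a,s}$ denote the increment caused by inserting a job of size $s$ at time $a$. For square integrable functionals $X,Y$ of the input on $(0,t]$, the covariance identity of \citet{last:penrose:2011} reads
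\begin{equation}\label{eq:cov}
\Cov(X,Y)=\lambda\int_0^t da\int F(ds)\,\E\big\{\E[D_{a,s}X\mid\mcf_a]\;\E[D_{a,s}Y\mid\mcf_a]\big\}\;.
\end{equation}

\subsection{The effect of one job}
The two lemmas of this subsection hold for every $\rho<1$.

\begin{lem}\label{lem:one}
Fix an initial state $x$, and let $\sigma$ be the time at which an inserted job $(a,s)$ begins service. There is an $\mcf_a$-measurable function $w$, with $0\leq w(t)\leq U(t-\sigma)$, such that
\[
\E[D_{a,s}Q\mid\mcf_a]=\1_{[a,\sigma)}+w\;,\qquad
\E[D_{a,s}N\mid\mcf_a]=\1_{[a,\sigma+s)}+F*w\leq U(s)\;.
\]
Consequently $\Var N^x(t)\leq4\kappa^2\lambda t$.
\end{lem}

\begin{proof}
The time $\sigma$ is $\mcf_a$-measurable. Let $\hat b_i\geq b_i$ be the starting times after the insertion. Let $w(t)$ be the conditional mean of the number of other jobs with $b_i\leq t<\hat b_i$. Only jobs arriving after $a$ contribute, so $w$ is locally bounded and vanishes before $a$. Such a job contributes to $D_{a,s}N(t)$ exactly when $b_i\leq t-S_i<\hat b_i$. This proves the two identities.

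By \eqref{eq:Q}, $D_{a,s}Q\leq D_{a,s}N$. This is the first inequality below, and iterating it gives the second:
\[
w(t)\leq\1_{[\sigma,\sigma+s)}(t)+F*w(t)\leq\sum_{n\geq0}\PP(\sigma\leq t-\Sigma_n<\sigma+s)\;.
\]
The sum vanishes for $t<\sigma$, and it is at most $\min\{U(t-\sigma),U(s)\}$. Since $U(s)\geq1$, the stated bounds follow. The variance bound follows from \eqref{eq:cov}, because $\E U(S)^2\leq\E(S+\kappa)^2\leq4\kappa^2$.
\end{proof}

We need a stationary bound of the kind proved by \citet{li:goldberg:2025} and \citet{hong:2025}. Their assumptions are stronger than (A1), so we include a proof for Poisson arrivals.

\begin{lem}\label{lem:means}
We have $\E Q^*\leq3\kappa\lambda/(2\delta)$ and $\E I^*=\delta$. For $t\geq0$ and $T>0$,
\begin{equation}\label{eq:idle}
\E I^0(t)\geq\delta+\lambda G(t)\;,\qquad
\E I^0(t+T)\leq\delta+\lambda G(t)+\frac{3\kappa\lambda}{2\delta T}\;.
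\end{equation}
\end{lem}

\begin{proof}
Start from the empty state and put $q(t)=\E Q^0(t)$, which increases to $\E Q^*$. Since $I=c-N+Q$, \eqref{eq:reed} gives
\begin{equation}\label{eq:idle2}
\E I^0=\delta+\lambda G+(q-F*q)\;,\qquad q-F*q\geq0\;.
\end{equation}
This proves the first inequality in \eqref{eq:idle}.

By Lemma~\ref{lem:one}, $-\E[D_{a,s}I\mid\mcf_a]=\1_{[\sigma,\sigma+s)}+F*w-w$, which vanishes before $\sigma$. As $QI=0$, \eqref{eq:cov} yields
\[
\delta q(t)\leq-\Cov(Q^0(t),I^0(t))
=\lambda\int_0^tda\int F(ds)\,\E\big[w\,(\1_{[\sigma,\sigma+s)}+F*w-w)\big](t)\;.
\]
The Cauchy--Schwarz and Jensen inequalities give $\int_0^Tw\,(F*w)\leq\int_0^Tw^2$. Also $\int_\sigma^{\sigma+s}w\leq s^2/2+\kappa s$, by \eqref{eq:renewal}. Integrating over $t\in[0,T]$, we obtain $\delta\int_0^Tq\leq3\kappa\lambda T/2$. Letting $T\to\infty$ proves the bound on $\E Q^*$. Then $\E N^*=\lambda+\E Q^*$ by \eqref{eq:reed}, that is, $\E I^*=\delta$.

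Finally, $\int_0^u(q-F*q)=\int_0^uq(v)\PP(S>u-v)\,dv\leq\E Q^*$ for all $u$. Since $\E I^0$ is nonincreasing, averaging \eqref{eq:idle2} over $[t,t+T]$ gives the second inequality in \eqref{eq:idle}.
\end{proof}

\subsection{Reduction to two monotone systems}

\begin{lem}\label{lem:compress}
Let $h(x)\leq h<u$. Consider a queue that is empty at time $h$, with arrival rate $\lambda u/(u-h)$ on $(h,u]$ and $\lambda$ afterwards. It can be coupled with the queue started from $x$ so that, at every time from $u$ on, each job present in the latter is present in the former, with an exit time at least as large.
\end{lem}

\begin{proof}
Postpone each arrival $a\in(0,u]$ to $h+a(u-h)/u$. This increases the exit times. The initial jobs now leave before the first arrival, so they can be removed.
\end{proof}

Put $\lambda'=c(1+\rho)/2=c-\delta/2$. Primes will refer to the queue with arrival rate $\lambda'$ on $(-\infty,0]$ and $\lambda$ on $(0,\infty)$. By monotonicity, $N'(v)$ is stochastically nonincreasing in $v$. Comparing with the stationary queue of rate $\lambda'$, we get from Lemma~\ref{lem:means}
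\begin{equation}\label{eq:qbar}
\E Q'(v)\leq\bar q:=3\kappa c/\delta\qquad\text{for all real }v\;.
\end{equation}
For $u=2h/(1-\rho)$ and $h>0$, the rate in Lemma~\ref{lem:compress} is $2\lambda/(1+\rho)\leq\lambda'$. Hence, for $h(x)\leq h$ and $v\geq0$,
\[
N^0(v)\lst N^x(u+v)\lst N'(v)\;,\qquad N^0(v)\lst N^*(0)\lst N'(v)\;,
\]
and this is also true for $h=0$. The two outer laws are monotone in $v$, so
\begin{equation}\label{eq:sandwich}
\Delta_h\Big(\frac{2h}{1-\rho}+v\Big)\leq\sup_k\big\{\PP(N'(v)\geq k)-\PP(N^0(v)\geq k)\big\}\;.
\end{equation}

We also note that
\begin{equation}\label{eq:anti}
\PP(N'(v)=k)\leq1/(2\sqrt\lambda)\qquad\text{for all }v,k\;.
\end{equation}
Indeed, realise the jobs with $a_i\leq v<a_i+S_i$ as the first $M'(v)$ terms of an i.i.d.\ sequence independent of $M'(v)$. Given this sequence and all other jobs, $N'(v)$ is a strictly increasing function of $M'(v)$. This variable is Poisson with mean at least $\lambda$, so \eqref{eq:poisson} applies.

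\subsection{The discrepancy balance}
Fix $\eta>0$ and let $J=[t,t+T]$. The superscript $+$ will refer to the following queue. It is empty at time $0$ and receives the same jobs as the primed queue on $(0,\infty)$. From time $t$ on, its servers work at speed $1/(1+\eta)$. Thus $e_i^+\geq b_i^++S_i$ always, and
\[
e_i^+=b_i^++(1+\eta)S_i\qquad\text{if } b_i^+\geq t\;.
\]
In the latter case we call job $i$ \emph{fresh}. The jobs with $a_i<0$ do not enter this queue. For bookkeeping only, we set $b_i^+=a_i$ and $e_i^+=a_i+S_i$ for them.

Let $E_i=[b_i^+,b_i')$, which may be empty, and let $y_i$ be the length of $E_i\cap J$. For $u\in J$ put
\[
X(u)=(N'(u)-N^+(u))^+\;,\qquad Y(u)=\sum_i\1_{E_i}(u)\;.
\]
For $u\geq a_i$, let $n_i(u)$ be the number of arrivals in $[a_i,u]$. In both queues the waiting jobs are the most recent arrivals. Therefore, for $u\in J$ with $u\geq a_i$,
\begin{equation}\label{eq:positions}
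u\in E_i\iff Q^+(u)<n_i(u)\leq Q'(u)\;.
\end{equation}
In particular $Y=(Q'-Q^+)^+\leq X$.

\begin{lem}\label{lem:balance}
We have
\[
\E\int_J(X-Y)+\E\sum_{i\ \mathrm{fresh}}\min\{y_i,\eta S_i\}\leq L:=cTG(t)+\bar q\;.
\]
\end{lem}

\begin{proof}
Counting the jobs that are present in the primed queue only, we get
\[
X(u)\leq\#\{i:a_i<0,\ a_i+S_i>u\}+\#\{i:e_i^+\leq u<e_i'\}\;.
\]
The first term has mean $\lambda'G(u)\leq cG(t)$. The integral of the second over $J$ is the sum of the lengths of the intervals $[e_i^+,e_i')\cap J$. For a fresh job, this length is at most
\[
\big(\min\{b_i',t+T\}-b_i^+-\eta S_i\big)^+=y_i-\min\{y_i,\eta S_i\}\;.
\]
For any other job, $[e_i^+,e_i')\subset E_i+S_i$. Splitting $E_i$ at $t$, we see that the length is at most
\[
y_i+\int_{-\infty}^t\1\{a_i\leq v<b_i'\}\,\1\{v+S_i\geq t\}\,dv\;.
\]
Summed over all jobs, these integrals have mean $\int_{-\infty}^t\E Q'(v)\,\PP(S\geq t-v)\,dv\leq\bar q$. It remains to subtract $\sum_iy_i=\int_JY$, which is integrable by \eqref{eq:qbar}.
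\end{proof}

\subsection{Conclusion of the proof}
Fix an integer $k$. Put $R=\lceil\kappa\eta\lambda\rceil$, $\Lambda=\{k,\dots,k+R-1\}$ and $\psi(n)=R^{-1}\#\{j\in\Lambda:j\leq n\}$. Then $\1_{\{n\geq k+R-1\}}\leq\psi(n)\leq\1_{\{n\geq k\}}$, so \eqref{eq:anti} gives
\begin{equation}\label{eq:ramp}
\PP(N'(u)\geq k)-\PP(N^+(u)\geq k)\leq\E[\psi(N'(u))-\psi(N^+(u))]+\tfrac12\kappa\eta\sqrt\lambda\;.
\end{equation}
There are $X(u)$ integers $j$ with $N^+(u)<j\leq N'(u)$. By \eqref{eq:positions}, those exceeding $c$ are the $Y(u)$ numbers $c+n_i(u)$ with $u\in E_i$. Hence
\[
R\{\psi(N'(u))-\psi(N^+(u))\}\leq X(u)-Y(u)+\sum_i\1\{u\in E_i,\ c+n_i(u)\in\Lambda\}\;.
\]
The times $b_i^+$ and $b_i'$ are determined by $a_i$ and the earlier jobs. Given these, $n_i$ spends a mean time at most $1/\lambda$ at each value. After integration over $J$, the last sum therefore has mean at most $\E\sum_i\min\{y_i,R/\lambda\}$.

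A job with $y_i>0$ that is not fresh is waiting in the primed queue at time $t$. Such jobs contribute at most $\bar qR/\lambda$ to this mean. For the fresh jobs, note that $G(\kappa)\leq\E S^2/(4\kappa)=1/4$, so $\E\min\{\kappa,S\}\geq3/4$. By concavity, and since $R\geq\kappa\eta\lambda$, we have for all $y\geq0$
\[
\E\min\{y,\eta S\}\geq\frac3{4\kappa}\min\{y,\kappa\eta\}\geq\frac{3\eta\lambda}{4R}\min\{y,R/\lambda\}\;.
\]
The size $S_i$ is independent of $y_i$ and of the event that $i$ is fresh. Also $1/R\leq4/(3\eta\lambda)$. Lemma~\ref{lem:balance} now yields
\begin{equation}\label{eq:average}
\int_J\E[\psi(N'(u))-\psi(N^+(u))]\,du\leq\frac{4L}{3\eta\lambda}+\frac{\bar q}{\lambda}\;.
\end{equation}

We next remove the slowdown. By a change of time, $N^+(t+v)$ is distributed as the number of jobs at time $t+v/(1+\eta)$ in an initially empty queue with unit speed, whose arrival rate is raised to $(1+\eta)\lambda$ after $t$. Between these two times the mean number of arrivals is $\lambda v$, instead of $\lambda v/(1+\eta)$. By \eqref{eq:poisson} and the monotonicity of $N^0$,
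\[
\PP(N^+(u)\geq k)\leq\PP(N^0(t+T)\geq k)+\tfrac12\eta\sqrt{\lambda T}\;,\qquad u\in J\;.
\]
On $J$ we also have $\PP(N'(u)\geq k)\geq\PP(N'(t+T)\geq k)$. Averaging \eqref{eq:ramp} over $J$ and using \eqref{eq:average}, we obtain
\[
\PP(N'(t+T)\geq k)-\PP(N^0(t+T)\geq k)\leq\frac{4L}{3\eta\lambda T}+\frac{\eta\sqrt\lambda}2(\sqrt T+\kappa)+\frac{\bar q}{\lambda T}\;.
\]
The minimum over $\eta$ of the sum of the first two terms is $\{8L(\sqrt T+\kappa)/(3T\sqrt\lambda)\}^{1/2}$. Since $\lambda\geq c/2$ and $8\sqrt2/3<4$, \eqref{eq:explicit} follows from \eqref{eq:sandwich}.

For \eqref{eq:explicit2}, take $T=CT_*$ and $t=G^{-1}(\gamma/C)$. Then $\sqrt T+\kappa\leq2\kappa\sqrt T$, $\gamma\sqrt{cT_*}\leq\sqrt2$, $\delta\sqrt{T_*}\geq\sqrt c$ and $\delta T_*\geq2$. The expression in braces in \eqref{eq:explicit} is thus at most $9\kappa^2/\sqrt C$, and the last term is at most $3\kappa/C$. \qed

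\section{Proof of Theorem \ref{theo:main}}\label{sec:main}

\subsection{A smoothing lemma}
We identify laws on $\mathbb Z$ with their mass functions. A summable function $g:\mathbb Z\to\mathbb R$ is called \emph{$r$-smooth} if $\sum_n|g(n)-g(n-1)|\leq(\lambda r)^{-1/2}$.

\begin{lem}\label{lem:smooth}
Let $N$ be either $N^x$ or $N^*$, let $0<r\leq u$, and let $\nu$ be the law of $N(u)$.
\begin{enumerate}
\item[(i)] There is an $r$-smooth $g$ with $\|\nu-g\|_1\leq F(r)$.
\item[(ii)] If $r\geq\kappa$ and $\E I\leq2\delta$ on $[u-r,u]$, there is an $r$-smooth $g$ with $\|\nu-g\|_1\leq4(\delta^2r/\lambda)^{1/4}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Gamma_1<\Gamma_2<\cdots$ be the points of an independent unit Poisson process, and take an independent sequence of job sizes. Keep the input up to time $u-r$. Let $\phi(j)$ be the value of $N(u)$ when the first $j$ jobs of the sequence arrive at the times $u-r+r\Gamma_i/\Gamma_{j+1}$, $i\leq j$. These times are uniform order statistics. Passing from $j$ to $j+1$ advances the first $j$ arrivals and appends one job. By monotonicity,
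\begin{equation}\label{eq:skipfree}
\phi(j+1)\leq\phi(j)+1\;.
\end{equation}
Let $m\geq\lambda r$ and let $\xi$ be an independent variable with law $\mathsf p_m$. The law $\nu_m$ of $\phi(\xi)$ is that of $N(u)$ when the arrival rate on $(u-r,u]$ is $m/r$. Define
\[
g_m(n)=\PP(\phi(\xi)\leq n)-\PP(\phi(\xi+1)\leq n)=\sum_{j\geq0}\{\mathsf p_m(j)-\mathsf p_m(j-1)\}\PP(\phi(j)\leq n)\;.
\]
Since $\mathsf p_m$ is unimodal, the second expression gives
\[
\sum_n|g_m(n)-g_m(n-1)|\leq2\max_j\mathsf p_m(j)\leq(\lambda r)^{-1/2}\;.
\]
By \eqref{eq:skipfree}, the first expression equals $\nu_m(n)-\PP(\phi(\xi+1)\leq n\leq\phi(\xi))$. Hence $g_m$ is $r$-smooth and
\begin{equation}\label{eq:defect}
\|\nu_m-g_m\|_1=1-\E[\phi(\xi+1)-\phi(\xi)]=1-\frac{d}{dm}\E\phi(\xi)\;.
\end{equation}

The middle expectation is the mean effect on $N(u)$ of inserting a job at a uniform time in $(u-r,u]$. By monotonicity it is at least $\PP(S>r)$. Taking $m=\lambda r$ proves (i).

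For (ii), raise the rate on $(u-r,u]$ from $\lambda$ to $\lambda+\theta$. For $v\in[0,r]$, let $f(v)$ and $w(v)$ be the resulting increases of $\E N$ and $\E Q$ at time $u-r+v$. By \eqref{eq:reed}, $f=\theta(1-G)+F*w$. By \eqref{eq:Q}, and since $N\geq O$, the increase of $N-Q$ is at most the original value of $I$. Thus $w\geq f-2\delta$, and
\[
f\geq\theta(1-G)-2\delta+F*f\qquad\text{on }[0,r]\;.
\]
Iterating and using \eqref{eq:renewal}, we get $f(r)\geq\theta r-2\delta U(r)\geq(\theta-4\delta)r$. By the mean value theorem, \eqref{eq:defect} is at most $4\delta/\theta$ for some $m\in[\lambda r,(\lambda+\theta)r]$. For this $m$, \eqref{eq:poisson} gives $\|\nu-\nu_m\|_1\leq\theta\sqrt{r/\lambda}$. Optimising over $\theta$ proves (ii).
\end{proof}

\subsection{The upper bound}
Put $\zeta=\epsilon/11$. If $\zeta^4\lambda/\delta^2\geq\kappa$, let $r=\zeta^4\lambda/\delta^2$. Otherwise $T_*\leq1+2\kappa\zeta^{-4}$, and we choose $r\in(0,1]$, depending only on $F$ and $\zeta$, with $F(r)\leq\zeta$. In both cases
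\begin{equation}\label{eq:r}
r\leq T_*\leq C_1r\;,
\end{equation}
where $C_1$ depends only on $F$ and $\epsilon$.

Let $C\geq3\kappa$ and $h(x)\leq h$, and let $\nu$ be the law of $N^x(u)$ at a time
\[
u\geq\frac{2h}{1-\rho}+(C+1)T_*+G^{-1}(\gamma/C)\;.
\]
By \eqref{eq:idle}, on $[u-r,u]$ we have $\E I^x\leq\E I^0\leq\delta+\delta/C+3\kappa\delta/(2C)\leq2\delta$. Lemma~\ref{lem:smooth} then shows that each of $\nu$ and $\pi$ is within $4\zeta$, in $\ell^1$, of an $r$-smooth function.

Put $R=\lceil\zeta\sqrt{\lambda r}\rceil$ and $\bar\nu(n)=R^{-1}\sum_{i=0}^{R-1}\nu(n+i)$, and define $\bar\pi$ in the same way. Then
\[
\|\nu-\bar\nu\|_1\leq9\zeta\;,\qquad\|\pi-\bar\pi\|_1\leq9\zeta\;,\qquad\sup_n|\bar\nu(n)-\bar\pi(n)|\leq18\kappa C^{-1/4}/R\;,
\]
the last by \eqref{eq:explicit2}. By \eqref{eq:reed} and Lemma~\ref{lem:means},
\[
\E|N^*-\lambda|\leq\sqrt\lambda+\E Q^*\leq s:=3\kappa\sqrt{cT_*}\;.
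\]
So $\bar\pi$ gives mass at least $1-\zeta$ to a set of at most $2s/\zeta+R$ integers. Summing $(\bar\pi-\bar\nu)^+$ over this set and its complement, we find
\[
\|\nu-\pi\|_{\TV}\leq10\zeta+18\kappa C^{-1/4}\Big(\frac{2s}{\zeta R}+1\Big)\;.
\]
By \eqref{eq:r}, $s/R$ is bounded in terms of $F$ and $\epsilon$. The right-hand side is therefore at most $\epsilon$ for a suitable $C=C(F,\epsilon)$. This proves \eqref{eq:upper}, with $C+1$ in place of $C$.

\subsection{The lower bound}
Here $K$ is a sufficiently large constant depending only on $\kappa$. We first show that
\begin{equation}\label{eq:claim}
\Delta_0(t)>1/4\qquad\text{if }t>0\text{ and either }t\leq T_*/K\text{ or }G(t)\geq K\gamma\;.
\end{equation}

\smallskip\noindent\emph{Step 1: two general inequalities.}
We have $N^*\geq M^*$, a Poisson variable with mean $\lambda\geq1/2$. Thus $\PP(N^*\geq\lambda/2)\geq1/3$: use $1-e^{-1/2}>1/3$ if $\lambda\leq2$, and Cantelli's inequality otherwise. Since $\E N^0(t)\leq\lambda t$,
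\begin{equation}\label{eq:short}
\Delta_0(t)\geq1/3-2t\;.
\end{equation}
Next suppose $z=\lambda G(t)>0$ and let $B=\min\{N^0(t),c\}$. By \eqref{eq:idle}, $\E B\leq\lambda-z$. Also $B\geq\min\{M(t),\lambda-z\}$, where $M(t)$ is Poisson with mean $\lambda-z$. Hence
\[
\E(B-\lambda+z)^+\leq\E(\lambda-z-B)^+\leq\E(\lambda-z-M(t))^+\leq\sqrt\lambda/2\;.
\]
Markov's inequality gives $\PP(N^0(t)\geq\lambda-z/2)\leq\sqrt\lambda/z$. In the same way, $N^*\geq M^*$ gives $\PP(N^*<\lambda-z/2)\leq\sqrt\lambda/z$. Therefore
\begin{equation}\label{eq:deficit}
\Delta_0(t)\geq1-\frac2{\sqrt\lambda\,G(t)}\;.
\end{equation}
If $\lambda/\delta^2<2^{28}\kappa$, then $T_*$ and $1/(\gamma\sqrt\lambda)$ are bounded in terms of $\kappa$. In that case \eqref{eq:short} and \eqref{eq:deficit} prove \eqref{eq:claim}.

\smallskip\noindent\emph{Step 2: heavy traffic.}
Assume now $\lambda/\delta^2\geq2^{28}\kappa$. Then $\gamma=\delta/c$, $T_*\leq3\lambda/\delta^2$ and $\lambda/\delta\geq2^{13}$. Apply Lemma~\ref{lem:smooth}(ii) to $N^*$ with $r=2^{-20}\lambda/\delta^2$. It gives $g$ with $\|\pi-g\|_1\leq1/8$ and $\sup|g|\leq\frac12(\lambda r)^{-1/2}=2^9\delta/\lambda$. Put $\ell=2^{-14}\lambda/\delta$. Then
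\[
\PP(|N^*-c|\leq\ell)\leq\frac18+(2\ell+1)\frac{2^9\delta}\lambda\leq\frac14\;,\qquad
\PP(N^*<c-\ell)\leq\frac{\E I^*}\ell\leq2^{-14}\;.
\]
So $\PP(Q^*>\ell)\geq2/3$, and
\begin{equation}\label{eq:heavy}
\Delta_0(t)\geq2/3-\E Q^0(t)/\ell\;.
\end{equation}
We claim that
\begin{equation}\label{eq:transient}
\E Q^0(t)\leq\min\Big\{3\kappa\sqrt{\lambda t}\,,\ \frac{3\kappa}{2G(t)}\Big\}\;.
\end{equation}
The first bound is clear if $\lambda t\leq1$. Otherwise lower the arrival rate by $\theta=\sqrt{\lambda/t}<\lambda$. By \eqref{eq:skipfree} with $u=r=t$, this lowers $\E Q^0(t)$ by at most $\theta t$. By Lemma~\ref{lem:means}, the new value is at most $3\kappa\lambda/(2\theta)$. The sum of these two quantities is at most $3\kappa\sqrt{\lambda t}$.

For the second bound, note that $Q^0(t)$ is unchanged if every $S_i$ is replaced by $S_i\wedge t$. The spare capacity then becomes $\delta+\lambda G(t)$. After rescaling time, Lemma~\ref{lem:means} gives
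\[
\E Q^0(t)\leq\frac{3\lambda}{2(\delta+\lambda G(t))}\cdot\frac{\E(S\wedge t)^2}{\E(S\wedge t)}\;.
\]
The last ratio is nondecreasing in $t$, as differentiation shows, and its limit is $\kappa$. This proves \eqref{eq:transient}. Under either condition in \eqref{eq:claim} we get $\E Q^0(t)\leq\ell/3$, so \eqref{eq:heavy} completes the proof of \eqref{eq:claim}.

\smallskip\noindent\emph{Step 3: the draining time.}
Since $\Delta_0\leq d_h$, \eqref{eq:claim} gives the last two terms of \eqref{eq:lower}. For the first term, let $h\geq4\kappa$. If $\delta h\leq280\kappa^2$, then $h/(1-\rho)\leq280\kappa^2T_*$, and it suffices to enlarge $K$.

Otherwise, let $x$ consist of $c$ jobs of size $h$, and put $t=ch/(2\delta)\geq h$. We may draw the sizes of the later jobs, when they begin service, from a separate i.i.d.\ list for each server. By time $t$, each server completes on average at most $U(t-h)-1\leq t-h+\kappa-1$ of these jobs. Hence
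\[
\E N^x(t)\geq\lambda t-c(t-h+\kappa-1)=c+c(h-\kappa)-\delta t\geq c+ch/4\;.
\]
By Lemma~\ref{lem:one} and Chebyshev's inequality, $\PP(N^x(t)<c+ch/8)\leq128\kappa^2/(\delta h)$. By Lemma~\ref{lem:means}, $\PP(N^*\geq c+ch/8)\leq12\kappa/(\delta h)$. Thus $\Delta_h(t)\geq1/2$ at $t=h/\{2(1-\rho)\}$, which proves \eqref{eq:lower}. \qed

\appendix
\section{Proof of Theorem \ref{theo:tail}}

For the lower bound, Lemma~\ref{lem:means} gives
\[
\lambda G(t)\leq\E I^0(t)-\E I^*=\sum_{k=1}^c\{\PP(N^*\geq k)-\PP(N^0(t)\geq k)\}\leq c\,\Delta_0(t)\;.
\]
For the upper bound we follow the drift and coupling scheme of \citet{dms:2007}. As in \citet{ks:2012}, a coupling attempt aims only at ordering the two copies. Lemma~\ref{lem:compress} makes this possible from a large set. Below, $C$ and $C_0$ depend only on $p$ and $\E S^p$.

Let $V(t)$ be the ordered vector of the $c$ largest residual times $e_i-t$ of the jobs present, completed by zeros. This is the workload process of \citet{kw:1955}. Its coordinates decrease at unit speed until they reach zero, and an arrival adds $S$ to the smallest one. Let $P_t$ be its semigroup, which is monotone, and let $\mathcal L$ be its generator.

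\smallskip\noindent\emph{Drift.}
Put $\Phi(y)=\sum_jy_j^p$ and $\Psi(y)=\sum_jy_j^{p-1}$, so that $\Phi^{1-1/p}\leq\Psi$. By convexity, the increment of $\Phi$ at the smallest coordinate is at most the average of the increments at all coordinates. Taylor's formula and Young's inequality then give
\[
\mathcal L\Phi(y)\leq\sum_j\big\{\rho\,\E[(y_j+S)^p-y_j^p]-py_j^{p-1}\big\}\leq(1-\rho)\big\{\tfrac12H^{p-1}-\Psi(y)\big\}\;,
\]
where $H=C_0c^{1/(p-1)}/(1-\rho)$ and $C_0\geq1$. By Dynkin's formula from the empty state and monotone convergence, the stationary mean of $\Psi$ is at most $H^{p-1}$. Applying this at the rate $\lambda'$, we get
\begin{equation}\label{eq:moment}
\sup_s\E\Psi(V'(s))\leq CH^{p-1}\;.
\end{equation}
Let $\tau$ be the hitting time of $A=\{y:\max_jy_j\leq H\}$, and put $a=(1-\rho)/(2p)$. Outside $A$ we have $\mathcal L\Phi\leq-pa\,\Phi^{1-1/p}$. The function $z\mapsto(z^{1/p}+as)^p$ is concave and increasing, and its derivative in $s$ is $pa\,z^{1-1/p}$ times its derivative in $z$. So, as in \citet{dfg:2009}, the process $\{\Phi(V(s))^{1/p}+as\}^p$ stopped at $\tau$ is a supermartingale. Hence
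\begin{equation}\label{eq:hit}
\PP_y(\tau>u)\leq\min\{1,\Phi(y)(au)^{-p}\}\leq\Psi(y)(au)^{1-p}\;.
\end{equation}

\smallskip\noindent\emph{Coupling.}
Let $n=\lceil2(p-1)\rceil$ and write $t=(2n+1)u$. We must bound the right-hand side of \eqref{eq:sandwich}, at time $t$, by $C(cH^2/u)^{p-1}$. We may therefore assume $u\geq2cH^2$.

Fix $k$. Let $f(y)$ be the probability, given $V(0)=y$, that at least $k$ of the jobs arriving in $(0,u]$ are present at time $u$. This function is nondecreasing. Put $g_s(y)=P_sf(y)-P_sf(0)\in[0,1]$. Then
\begin{equation}\label{eq:reduce}
\PP(N'(t)\geq k)-\PP(N^0(t)\geq k)\leq\E g_{2nu}(V'(0))+\PP\big(\max_jV'_j(2nu)>u\big)\;.
\end{equation}
Since $P_sf(0)$ is nondecreasing in $s$, the process $g_{2nu-s}(V'(s))$, $0\leq s\leq2nu$, is a bounded submartingale.

Let $V(0)=y\in A$. By Lemma~\ref{lem:compress} and \eqref{eq:poisson}, using extra independent randomness we can construct $W$ with law $P_{u-H}(0,\cdot)$ such that $V(u)\leq W$ outside a \emph{failure} event. This event has probability at most
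\[
\sqrt{\lambda u}-\sqrt{\lambda(u-H)}\leq(cH^2/u)^{1/2}\;.
\]
Now $P_{s+u}f(0)\geq\E P_sf(W)$. Bound $P_sf(W)$ below by $P_sf(0)$ on the failure event, and by $P_sf(V(u))$ elsewhere. This gives
\begin{equation}\label{eq:attempt}
g_{s+u}(y)\leq\E_y[g_s(V(u));\ \text{failure}]\;.
\end{equation}

Cut $[0,2nu]$ into $n$ blocks of length $2u$. In each block, make one such attempt at the first visit of $V'$ to $A$ during the first half of the block, if there is one. By the strong Markov property, the submartingale property and \eqref{eq:attempt}, the quantity
\[
\E\big[g_{2(n-j)u}(V'(2ju));\ \text{no success in the first $j$ blocks}\big]
\]
is nondecreasing in $j$. Thus $\E g_{2nu}(V'(0))$ is at most the probability that all $n$ attempts fail, plus the probability that some block has no attempt. By \eqref{eq:moment} and \eqref{eq:hit}, the right-hand side of \eqref{eq:reduce} is at most
\[
\Big(\frac{cH^2}u\Big)^{n/2}+C\Big(\frac H{(1-\rho)u}\Big)^{p-1}\leq C\Big(\frac{cH^2}u\Big)^{p-1}\;.
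\]
Substituting the value of $H$ completes the proof. \qed

\begin{thebibliography}{99}

\bibitem[Aghajani and Ramanan(2020)]{ar:2020}
\textsc{Aghajani, R.} and \textsc{Ramanan, K.} (2020).
The limit of stationary distributions of many-server queues in the Halfin--Whitt regime.
\textit{Math. Oper. Res.} \textbf{45} 1016--1055.

\bibitem[Barbour et~al.(1992)]{bhj:1992}
\textsc{Barbour, A.~D.}, \textsc{Holst, L.} and \textsc{Janson, S.} (1992).
\textit{Poisson Approximation}. Oxford University Press.

\bibitem[Douc et~al.(2009)]{dfg:2009}
\textsc{Douc, R.}, \textsc{Fort, G.} and \textsc{Guillin, A.} (2009).
Subgeometric rates of convergence of $f$-ergodic strong Markov processes.
\textit{Stochastic Process. Appl.} \textbf{119} 897--923.

\bibitem[Douc et~al.(2007)]{dms:2007}
\textsc{Douc, R.}, \textsc{Moulines, E.} and \textsc{Soulier, P.} (2007).
Computable convergence rates for sub-geometric ergodic Markov chains.
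\textit{Bernoulli} \textbf{13} 831--848.

\bibitem[Gamarnik and Goldberg(2013a)]{gg:2013a}
\textsc{Gamarnik, D.} and \textsc{Goldberg, D.~A.} (2013a).
On the rate of convergence to stationarity of the M/M/N queue in the Halfin--Whitt regime.
\textit{Ann. Appl. Probab.} \textbf{23} 1879--1912.

\bibitem[Gamarnik and Goldberg(2013b)]{gg:2013b}
\textsc{Gamarnik, D.} and \textsc{Goldberg, D.~A.} (2013b).
Steady-state GI/GI/$n$ queue in the Halfin--Whitt regime.
\textit{Ann. Appl. Probab.} \textbf{23} 2382--2419.

\bibitem[Halfin and Whitt(1981)]{halfin:whitt:1981}
\textsc{Halfin, S.} and \textsc{Whitt, W.} (1981).
Heavy-traffic limits for queues with many exponential servers.
\textit{Oper. Res.} \textbf{29} 567--588.

\bibitem[Hong(2025)]{hong:2025}
\textsc{Hong, Y.} (2025).
An interpretable universal bound for multiserver queues via a leave-one-out technique.
arXiv:2510.11015.

\bibitem[Kamihigashi and Stachurski(2012)]{ks:2012}
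\textsc{Kamihigashi, T.} and \textsc{Stachurski, J.} (2012).
An order-theoretic mixing condition for monotone Markov chains.
\textit{Statist. Probab. Lett.} \textbf{82} 262--267.

\bibitem[Kiefer and Wolfowitz(1955)]{kw:1955}
\textsc{Kiefer, J.} and \textsc{Wolfowitz, J.} (1955).
On the theory of queues with many servers.
\textit{Trans. Amer. Math. Soc.} \textbf{78} 1--18.

\bibitem[Last and Penrose(2011)]{last:penrose:2011}
\textsc{Last, G.} and \textsc{Penrose, M.~D.} (2011).
Poisson process Fock space representation, chaos expansion and covariance inequalities.
\textit{Probab. Theory Related Fields} \textbf{150} 663--690.

\bibitem[Li and Goldberg(2025)]{li:goldberg:2025}
\textsc{Li, Y.} and \textsc{Goldberg, D.~A.} (2025).
Simple and explicit bounds for multiserver queues with $1/(1-\rho)$ scaling.
\textit{Math. Oper. Res.} \textbf{50}.

\bibitem[Liggett(1976)]{liggett:1976}
\textsc{Liggett, T.~M.} (1976).
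Coupling the simple exclusion process.
\textit{Ann. Probab.} \textbf{4} 339--356.

\bibitem[Lorden(1970)]{lorden:1970}
\textsc{Lorden, G.} (1970).
On excess over the boundary.
\textit{Ann. Math. Statist.} \textbf{41} 520--527.

\bibitem[Loynes(1962)]{loynes:1962}
\textsc{Loynes, R.~M.} (1962).
The stability of a queue with non-independent inter-arrival and service times.
\textit{Proc. Cambridge Philos. Soc.} \textbf{58} 497--520.

\bibitem[Lund et~al.(1996)]{lmt:1996}
\textsc{Lund, R.~B.}, \textsc{Meyn, S.~P.} and \textsc{Tweedie, R.~L.} (1996).
Computable exponential convergence rates for stochastically ordered Markov processes.
\textit{Ann. Appl. Probab.} \textbf{6} 218--237.

\bibitem[Nguyen et~al.(2025)]{nvm:2025}
\textsc{Nguyen, H.~H.}, \textsc{Varma, S.~M.} and \textsc{Maguluri, S.~T.} (2025).
Finite-time behavior of Erlang-C model: mixing time, mean queue length and tail bounds.
arXiv:2504.02207.

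\bibitem[Qin and Hobert(2021)]{qin:hobert:2021}
\textsc{Qin, Q.} and \textsc{Hobert, J.~P.} (2021).
On the limitations of single-step drift and minorization in Markov chain convergence analysis.
\textit{Ann. Appl. Probab.} \textbf{31} 1633--1659.

\bibitem[Reed(2009)]{reed:2009}
\textsc{Reed, J.} (2009).
The G/GI/N queue in the Halfin--Whitt regime.
\textit{Ann. Appl. Probab.} \textbf{19} 2211--2269.

\bibitem[Thorisson(1985)]{thorisson:1985}
\textsc{Thorisson, H.} (1985).
The queue GI/GI/$k$: finite moments of the cycle variables and uniform rates of convergence.
\textit{Comm. Statist. Stochastic Models} \textbf{1} 221--238.

\bibitem[Tuominen and Tweedie(1994)]{tuominen:tweedie:1994}
\textsc{Tuominen, P.} and \textsc{Tweedie, R.~L.} (1994).
Subgeometric rates of convergence of $f$-ergodic Markov chains.
\textit{Adv. in Appl. Probab.} \textbf{26} 775--798.

\bibitem[van Leeuwaarden and Knessl(2011)]{vlk:2011}
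\textsc{van Leeuwaarden, J.~S.~H.} and \textsc{Knessl, C.} (2011).
Transient behavior of the Halfin--Whitt diffusion.
\textit{Stochastic Process. Appl.} \textbf{121} 1524--1545.

\end{thebibliography}

\end{document}
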